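# Magnetic Fluctuations and Defect Densities in Type-I Superconductors of Finite Size Cooled at a Finite Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic term used to describe type-I superconducting transitions is the static, infinite-volume limit of a magnetic fluctuation effect. We compute this effect for any sample shape and any history of the order parameter. At small amplitude it is quartic rather than cubic. It produces a barrier only above a sharp sample size, which we find exactly for a sphere, and it accelerates the growth only below a sharp growth rate. In a weak-noise model that includes screening currents, we prove that the Kibble-Zurek density survives in thin films whatever the nominal strength of the cubic term, and in bulk samples under an explicit condition. The flux-trapping density does change: for weak thermal flux we obtain it in closed form, and it lies below the adiabatic estimate by a factor of order $\kappa$.

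## I. Introduction

Superconductors provide a laboratory version of cosmic string formation in a gauge theory. A quench produces vortices through the Kibble-Zurek (K-Z) mechanism [1,2], and through the trapping of thermal magnetic flux found by Hindmarsh and Rajantie (H-R) [3]. In type-I materials a further effect enters. Halperin, Lubensky and Ma [4] showed that magnetic fluctuations add a cubic term to the Ginzburg-Landau potential, making the transition first order.

Páramos, Bertolami, Girard and Valko [5] bounded this term using measurements on microspheres, and concluded that neither prediction is affected. Their argument needs a dimensionless cubic coupling $\gamma_G$ to be small. However, $\gamma_G$ diverges at the critical temperature, however small the cubic coefficient is.

Suzuki and Zurek [6] and Rottman *et al.* [7] later studied the same potential in one dimension. They found that slow quenches cross over from K-Z scaling to nucleation. For thin films, calculations that confine the vector potential to the film predict a strongly enhanced first-order transition [8].

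Refs. [5–7] treat the cubic term as a fixed, instantaneous potential. Here we derive the force it stands for, keeping the field outside the sample and the finite conductivity.

We set $\hbar=k_B=\mu_0=1$ and normalize the order parameter so that $m=|\psi|$ is the inverse penetration depth. For a sample $\Omega$ and pair charge $e$,

$$
F=\frac1{2e^2}\int_\Omega\Big[|(\nabla-ie\mathbf A)\psi|^2+\alpha|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big]+\frac12\int_{\mathbb R^3}B^2 , \tag{1}
$$

where $\alpha=(T/T_c-1)/\xi_0^2$ and $\kappa$ is the Ginzburg-Landau parameter. Magnetic fluctuations introduce the length

$$
\Lambda=\frac1{e^2T}=6.24\ \text{mm}\times\frac{1\,\text K}{T}.
$$

In these units the cubic term of Ref. [4] adds $-m^3/3\pi\Lambda$ to the bracket in Eq. (1), and the coupling of Ref. [5] is $\gamma_G=1/(2\pi\kappa\Lambda\sqrt{|\alpha|})$.

Sections II and III show that one spectral function of the sample determines the dependence on both size and rate. Section IV uses it to obtain the defect densities. Longer computations are in the Appendix.

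## II. Sample size bound

Let $\Omega$ be bounded, simply connected and surrounded by vacuum. As in Ref. [4], we take $m$ uniform and neglect order-parameter fluctuations, which is appropriate for $\kappa\ll1$.

The currents that the sample can carry are the divergence-free fields tangent to its boundary. Choose an orthonormal basis $\mathbf u_n$ of these fields that diagonalizes the inductance,

$$
\iint\frac{\mathbf u_n(x)\cdot\mathbf u_{n'}(y)}{4\pi|x-y|}\,d^3x\,d^3y=\frac{\delta_{nn'}}{\mu_n}. \tag{2}
$$

These are eddy-current modes, which have also been used in Casimir physics [9].

The amplitudes $A_n=\int\mathbf u_n\cdot\mathbf A$ are gauge invariant. In the normal state they are independent Gaussian variables of variance $T/\mu_n$. The rest of $\mathbf A$ inside $\Omega$ is a gradient and is absorbed by the phase of $\psi$. The condensate therefore adds the energy $\frac12m^2\sum A_n^2$, and Gaussian integration gives the free energy density $f$:

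$$
2e^2f=\alpha m^2+\frac{\kappa^2}2m^4+\frac1{\Lambda|\Omega|}\sum_n\Big[\ln\Big(1+\frac{m^2}{\mu_n}\Big)-\frac{m^2}{\mu_n}\Big]. \tag{3}
$$

The term linear in $m^2$ has been absorbed into the critical temperature of the sample. Equation (3) is analytic in $m^2$ near zero, so it contains no cubic term. Its derivative is

$$
2e^2\frac{df}{dm^2}=\alpha+m^2\Big[\kappa^2-\frac{\ell(m^2)}\Lambda\Big],\qquad
\ell(z)=\frac1{|\Omega|}\sum_n\frac1{\mu_n(\mu_n+z)} . \tag{4}
$$

An infinite medium has $\mu=k^2$ and two polarizations. Then $\ell(z)=1/(2\pi\sqrt z)$, which recovers the cubic term.

**Proposition 1.** *For every such sample,*

$$
\ell(z)\le\frac1{2\pi\sqrt z},\qquad
\ell(0)\le\frac1{16\pi^2|\Omega|}\iint_{\Omega\times\Omega}\frac{d^3x\,d^3y}{|x-y|^2}. \tag{5}
$$

*The potential (3) has a barrier at some temperature if and only if*

$$
\ell(0)>\kappa^2\Lambda . \tag{6}
$$

*The zero-field superheating limit is $\alpha_{sh}=\max_{z\ge0}z\,[\ell(z)/\Lambda-\kappa^2]$.*

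*Proof.* The first bound uses the argument of Berezin and of Li and Yau [10]. Extend $\mathbf u_n$ by zero. Then $|\hat{\mathbf u}_n(k)|^2d^3k/(2\pi)^3$ is a probability measure under which $k^{-2}$ has mean $1/\mu_n$. Since $x^2/(1+zx)$ is convex, Jensen's inequality gives

$$
\frac1{\mu_n(\mu_n+z)}\le\int\frac{d^3k}{(2\pi)^3}\frac{|\hat{\mathbf u}_n(k)|^2}{k^2(k^2+z)}.
$$

Each $\hat{\mathbf u}_n$ is transverse, so Bessel's inequality gives $\sum_n|\hat{\mathbf u}_n(k)|^2\le2|\Omega|$. Summing over $n$ proves the first bound.

For the second bound, note that $\partial_i\partial_jr=(\delta_{ij}-\hat r_i\hat r_j)/r$ integrates to zero against conserved currents. The kernel in Eq. (2) may thus be replaced by Weber's kernel $\hat r_i\hat r_j/4\pi r$. By Bessel's inequality, $\sum\mu_n^{-2}$ is at most the squared $L^2(\Omega\times\Omega)$ norm of this kernel.

Finally, the stationary points with $z=m^2>0$ solve $\alpha=y(z)$, where $y(z)=z[\ell(z)/\Lambda-\kappa^2]$. This function is strictly concave, vanishes at zero and tends to $-\infty$. If $y'(0)\le0$, then $f$ is convex in $m^2$, and its unique minimum leaves zero continuously at $\alpha=0$. If $y'(0)>0$, there are two solutions for $0<\alpha<\max y$, a barrier and a minimum. ∎

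For a **sphere** of radius $R$ the sum can be done exactly (Appendix A):

$$
\ell(0)=\frac{3R}{4\pi}\Big(\frac{133}{180}-\frac{\pi^2}{16}\Big).
$$

A barrier therefore exists precisely when

$$
R>R_c=34.3\,\kappa^2\Lambda. \tag{7}
$$

For **any shape**, the Riesz rearrangement inequality bounds the double integral in Eq. (5) by its value $4\pi^2R^4$ for the ball of equal volume. No sample whose equivalent radius is below $(16\pi/3)\kappa^2\Lambda$ has a barrier.

For a **film** of thickness $d$ and diameter $W$, the inner integral in Eq. (5) is at most $\pi\int_{-d/2}^{d/2}\ln(1+W^2/\zeta^2)\,d\zeta$. Hence there is no barrier if

$$
\frac d{16\pi}\Big[\ln\Big(1+\frac{4W^2}{d^2}\Big)+2\Big]<\kappa^2\Lambda. \tag{8}
$$

Once the field outside is included, making a film thinner removes the barrier, in contrast to the enhancement found in Ref. [8].

**Table I.** Thresholds obtained with the material data of Ref. [5], taking $\kappa=\lambda/\xi_0$.

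| | $T_c$ (K) | $\kappa$ | $\kappa^2\Lambda$ (μm) | $R_c$ (μm) | Largest $d$ in Eq. (8), $W=1$ cm (μm) |
|---|---|---|---|---|---|
| Sn | 3.7 | 0.148 | 37 | 1270 | 160 |
| Al | 1.2 | 0.010 | 0.52 | 18 | 1.2 |

Ref. [5] bounds the relative superheating shift $\xi_0^2\alpha_{sh}$ by $10^{-3}$. For tin microspheres, Eq. (3) gives a shift of exactly zero, so no improvement in thermometry would reveal it. In aluminium a shift requires a radius above about 18 μm.

## III. Cooling rate bound

Let the normal current be Ohmic, with conductivity $\sigma$. Projecting Ampère's law onto $\mathbf u_n$ gives

$$
\sigma\dot A_n=-[\mu_n+m^2(t)]A_n+\zeta_n,\qquad
\langle\zeta_n(t)\zeta_{n'}(t')\rangle=2\sigma T\delta_{nn'}\delta(t-t').
$$

The modes stay decoupled for every history $m(t)$. The fractional depletion $h_n=1-\mu_n\langle A_n^2\rangle/T$ obeys

$$
\sigma\dot h_n=2m^2-2(\mu_n+m^2)h_n . \tag{9}
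$$

The fluctuations lower the effective value of $\alpha$ by $\mathcal F=(\Lambda|\Omega|)^{-1}\sum h_n/\mu_n$. Integrating Eq. (9) from the normal state gives the following result.

**Proposition 2.** *For any prescribed history of $m$,*

$$
\mathcal F(t)=\frac1\Lambda\int^t dt'\,K(t-t')\,m^2(t')\,\exp\Big[-\frac2\sigma\int_{t'}^tm^2\Big], \tag{10}
$$

*where*

$$
K(t)=\frac2{\sigma|\Omega|}\sum_n\frac{e^{-2\mu_nt/\sigma}}{\mu_n},\qquad
\int_0^\infty K(t)e^{-2\Gamma t}dt=\ell(\sigma\Gamma). \tag{11}
$$

*If $m$ has always grown at a rate of at least $\Gamma$, then $0\le\mathcal F\le m^2\ell(\sigma\Gamma)/\Lambda$. For $m\propto e^{\Gamma t}$, the upper bound is an equality at order $m^2$.*

The last two statements follow by bounding, or expanding, the exponential in Eq. (10). A related lag of overdamped gauge modes is known to cause friction on electroweak bubble walls [11].

A growing condensate thus feels the quartic coupling $\kappa^2-\ell(\sigma\Gamma)/\Lambda$. In an infinite medium $K=(2\pi^3\sigma t)^{-1/2}$, and this coupling changes sign at

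$$
\Gamma_c=\frac1{4\pi^2\sigma\kappa^4\Lambda^2}. \tag{12}
$$

By Eq. (5), for $\Gamma>\Gamma_c$ the leading nonlinearity slows the growth in a sample of any shape, as in a second-order transition. At small amplitude the static cubic term overstates the bulk force by the factor $\sqrt{\sigma\Gamma}/m$.

## IV. Topological defect formation

### A. The quench

Take $\alpha=-t/\tau_q\xi_0^2$ and time-dependent Ginzburg-Landau dynamics with diffusion constant $D=\xi_0^2/\tau_0$. The ratio of the relaxation time of the current to that of the order parameter is

$$
w=\sigma D\kappa^2 .
$$

It is about $0.17$ in the dirty limit [12], and larger in cleaner metals.

In the linear stage, the amplitude grows as $\exp(t^2/2\tau_0\tau_q)$. Its rms value reaches the equilibrium amplitude $\sqrt{|\alpha|}/\kappa$ at

$$
t_*=\sqrt{L\tau_0\tau_q}.
$$

Here $L$ is the logarithm of the ratio of the equilibrium to the thermal value of $|\psi|^2$, and weak noise means $L\gg1$ [13]. The growth rate at that time is $\Gamma_*=L/t_*$.

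We measure lengths in units of $\sqrt{Dt_*}$ and $\psi$ in units of $\sqrt{|\alpha(t_*)|}/\kappa$. Put $s=\Gamma_*(t-t_*)$ and $\epsilon=1/L$.

Split $e\mathbf A$ as $\mathbf a=\mathbf a_0+\mathbf b$. The part $\mathbf a_0$ is the transverse long-wavelength thermal field of the normal state. It is smooth in space and continuous in $\tau=t/t_*$. The part $\mathbf b$ is induced by the supercurrent.

The shorter thermal modes enter through $\mathcal F$, in units of $|\alpha(t_*)|$. We evaluate Eq. (10) pointwise with $m=|\psi|$, which is the same local approximation that Refs. [5–7] make for the cubic term. With $\nabla_a=\nabla-i\mathbf a$ and scalar potential $v$, the equations are

$$
\begin{aligned}
(\partial_s+iv)\psi&=\epsilon\nabla_a^2\psi+(1+\epsilon s-|\psi|^2+\mathcal F)\psi,\\
w(\partial_s\mathbf b+\nabla v)&=-\mathcal L\mathbf b+\mathrm{Im}(\bar\psi\nabla_a\psi).
\end{aligned} \tag{13}
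$$

In the bulk, and in the two-dimensional slab of Refs. [3,5], $\mathcal L=\epsilon\kappa^2\,\mathrm{curl\,curl}$. For a film with stray fields, $\mathcal L$ multiplies the transverse part of $\mathbf b$ by a positive constant times $|k|$ [14].

Order-parameter noise matters only for $|\tau|\lesssim L^{-1/2}$. For large $L$ the linear solution is therefore $\psi=gG$, where

$$
g=e^{s+s^2/2L},\qquad \partial_\tau G=(\nabla-i\mathbf a_0)^2G, \tag{14}
$$

and $G$ is complex white noise at $\tau=0$.

We start Eq. (13) at $s=-L/2$, with $\psi=gG$, $\mathbf b=0$ and $h_n=0$. The nonlinear terms before this time, and the order-parameter noise after it, are exponentially small in $L$ and are omitted. This defines the model. We work in a periodic box of fixed scaled size, in two or three dimensions, and write $G_*$ for $G$ at $\tau=1$.

**Theorem.** *Fix $G$, $\mathbf a_0$ and positive numbers $w_0$, $J$, $\delta$. Suppose that $w\ge w_0$ and*

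$$
\eta\equiv\frac{\ell(\sigma\Gamma_*/2)}{\kappa^2\Lambda}<1. \tag{15}
$$

*There is an $L_0$, otherwise independent of $\kappa$, $\sigma$ and the kernel $K$, such that the following holds for $L>L_0$ and $-\sqrt L\le s\le J$. A classical solution $\psi$ has no zeros in the set $\{|G_*|\ge\delta\}$, and it has the same winding number as $G_*$ around every loop in that set.*

The proof is in Appendix B. Since $J$ is arbitrary, the theorem covers the whole stage in which the condensate saturates and screening sets in. The vortices, counted by winding number, form at the zeros of $G_*$. A similar separation into Gaussian growth and local saturation was established for the real Allen-Cahn equation, without a gauge field, in Ref. [15].

### B. The Kibble-Zurek density

When the long-wavelength thermal flux is negligible, $G_*$ has the spectrum $e^{-2Dt_*k^2}$ in physical units. In a large box its zeros have areal density $\langle k_x^2\rangle/2\pi$ [16], so

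$$
n_{KZ}=\frac1{8\pi Dt_*}=\frac1{8\pi\xi_0^2}\Big(\frac{\tau_0}{L\tau_q}\Big)^{1/2}. \tag{16}
$$

This form is known for Gaussian quenches [13,16]. The theorem shows that it survives both screening and the fluctuation force.

Condition (15) replaces the requirement $\gamma_G\ll1$ of Ref. [5]:

- **In a film obeying Eq. (8)**, it holds at every cooling rate and for every $\gamma_G$, because $\ell(z)\le\ell(0)$. The nucleation regime of Refs. [6,7] has no counterpart in the weak-noise dynamics of such a film.
- **In any sample**, Eq. (5) gives $\eta^2\le2\gamma_G^2/w$, with $\gamma_G$ evaluated at $t_*$. So $\gamma_G^2<w/2$ suffices. In a clean metal this allows $\gamma_G>1$.

### C. The flux-trapping density

The thermal field biases the signs of the vortices. Let $\bar\omega(x)$ be their mean signed density for a given history of that field. To first order in the field, Appendix C gives

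$$
\bar\omega_k=\frac e{2\pi}\int_0^{t_*}\frac{dt}{t_*}\,
\exp\Big[-\frac{Dk^2(t_*^2-t^2)}{2t_*}\Big]B_k(t). \tag{17}
$$

The vortices record a filtered time average of $B$, and the photon mass does not enter the filter. This holds in all three geometries.

The H-R density is $e/2\pi$ times the typical recorded field, so we identify it with $n_{HR}=\langle|\bar\omega|\rangle$. In a slab of thickness $L_z$, the thermal spectrum of $B$ is $(T/L_z)e^{-k^2|t-t'|/\sigma}$. The integral over $k$ is Gaussian, and gives

$$
\langle\bar\omega^2\rangle=\Big(\frac e{2\pi}\Big)^2\frac{T}{L_z}\frac{\mathcal C}{2\pi Dt_*},\qquad
\mathcal C=\int_0^1\!\!\int_0^1\frac{dx\,dy}{2-x^2-y^2+2|x-y|/\sigma D}.
$$

In an extreme type-I metal $\sigma D=w/\kappa^2\gg1$, and $\mathcal C$ tends to Catalan's constant, $0.916$. Since $\bar\omega$ is Gaussian, $\langle|\bar\omega|\rangle=(2\langle\bar\omega^2\rangle/\pi)^{1/2}$. Therefore

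$$
n_{HR}=\frac{\sqrt{\mathcal C}}\pi\,\frac e{2\pi}\sqrt{\frac T{L_z}}\;\frac1{\xi_0}\Big(\frac{\tau_0}{L\tau_q}\Big)^{1/4},
\qquad \frac{\sqrt{\mathcal C}}\pi\simeq0.30 . \tag{18}
$$

The expansion requires $Dt_*\ll\Lambda L_z$, that is, much less than one flux quantum per domain. In this regime $n_{HR}\ll n_{KZ}$, but Eq. (17) controls the net winding at long distances.

Hindmarsh and Rajantie derived their estimate for at least one quantum per domain. Ref. [5] applies it to type-I materials without that restriction, obtaining $n\propto\kappa^{-2/3}\tau_q^{-1/3}$ for an undamped photon. For an Ohmic photon, the same adiabatic criterion gives $\hat k^4\sim\sigma/\kappa^2\xi_0^2\tau_q$. The resulting density exceeds Eq. (18) by a factor of order

$$
\hat k\sqrt{Dt_*}\sim\frac{(wL)^{1/4}}{\kappa},
$$

which is about $10^2$ for aluminium. The adiabatic criterion assumes that the condensate follows its equilibrium value, whereas it appears only near $t_*$. Equation (18) depends on $\kappa$ only through the logarithm $L$.

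## V. Conclusions

We have replaced the cubic term of a type-I superconductor by the size-dependent, retarded force from which it arises. A barrier exists exactly when Eq. (6) holds. Tin microspheres and sufficiently thin films have none, so they cannot show the static first-order effect.

The K-Z conclusion of Ref. [5] now follows from a theorem that includes screening and does not require a small cubic coupling. Its H-R conclusion must be revised for weak thermal flux, where Eq. (18) gives a different dependence on cooling rate and material.

These results assume local Ginzburg-Landau electrodynamics and, for the defect densities, the weak-noise model (13). They describe vortices at formation, before later annihilation. We have not determined the density in thick samples cooled so slowly that Eq. (15) fails. That is the only place where a nucleation regime can remain in this model.

## Appendix

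### A. The sphere

Equation (2) implies $\mathrm{curl\,curl}\,\mathbf u=\mu\mathbf u$ inside the sample. Put $\mu=q^2$. The admissible currents split into toroidal and poloidal families, each with $l\ge1$ and multiplicity $2l+1$.

A toroidal current is proportional to $j_l(qr)\,\mathbf r\times\nabla Y_{lm}$. Its vector potential equals $\mathbf u/\mu$ inside and decays as $r^{-l-1}$ outside. Matching the potential and its radial derivative gives

$$
qR\,j_l'(qR)+(l+1)j_l(qR)=qR\,j_{l-1}(qR)=0 .
$$

A poloidal current has a magnetic field proportional to $j_l(qr)\,\mathbf r\times\nabla Y_{lm}$ inside, and no field outside. Continuity gives $j_l(qR)=0$.

The positive zeros $z_n$ of $J_\nu$ satisfy Rayleigh's formula $\sum z_n^{-4}=1/[16(\nu+1)^2(\nu+2)]$ [17]. Taking $\nu=l-\frac12$ and $\nu=l+\frac12$,

$$
\frac1{R^4}\sum\frac1{\mu_n^2}=\frac18\sum_{l\ge1}\Big[\frac1{(l+\frac12)(l+\frac32)}+\frac{l+\frac12}{(l+\frac32)^2(l+\frac52)}\Big].
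$$

The first series telescopes to $2/3$. With $x=l+\frac32$, the second summand is $2/x-2/(x+1)-1/x^2$, and its sum is $\frac45-(\frac{\pi^2}2-\frac{40}9)$. The total is $\frac{133}{180}-\frac{\pi^2}{16}$.

### B. Proof of the theorem

Put $\phi=\psi/g$, $\rho=|\phi|^2$ and $N=\mathcal F-|\psi|^2$. Constants $C$ depend only on $G$, $\mathbf a_0$, the box, $w_0$ and $J$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|_{1,4}$ for the Sobolev norm $W^{1,4}$.

For $s\ge-L/2$ we have $(\ln g^2)'\ge1$. Hence, within this range of times,

$$
g^2(s-y)\le e^{-y}g^2(s),\qquad \int^sg^2\le g^2(s). \tag{19}
$$

Let $\mathcal K(y)\,dy=K(t)\,dt/\kappa^2\Lambda$, with $y=\Gamma_*t$. Equation (11) gives $\int\mathcal K(y)e^{-y}dy=\eta$. Equation (9) implies $0\le h_n\le1$, and

$$
\sigma\,\partial_t\nabla h_n=2(1-h_n)\nabla m^2-2(\mu_n+m^2)\nabla h_n .
$$

With $*$ denoting convolution in time, it follows that

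$$
0\le\mathcal F\le\mathcal K*|\psi|^2,\qquad |\nabla\mathcal F|\le\mathcal K*\big|\nabla|\psi|^2\big|. \tag{20}
$$

These are the only properties of $\mathcal F$ that we use.

**(i) Amplitude.** In any gauge,

$$
\partial_s\rho=\epsilon\nabla^2\rho-2\epsilon|\nabla_a\phi|^2+2N\rho . \tag{21}
$$

Choose $C_0$ larger than the initial maximum of $|\phi|$. Suppose that $\rho$ reaches $C_0^2$, and consider the first time and place at which it does. There, Eqs. (19) and (20) give $N\le-(1-\eta)C_0^2g^2<0$. Equation (21) then gives $\partial_s\rho<0$, a contradiction. Thus

$$
|\phi|\le C_0,\qquad |N|\le C_0^2g^2 .
$$

**(ii) Gradient and screening field.** Choose the gauge $v=-\epsilon\nabla\cdot\mathbf b$, and put $\nabla_0=\nabla-i\mathbf a_0$. Equation (13) becomes

$$
\begin{aligned}
\partial_s\phi&=\epsilon\nabla_0^2\phi+N\phi-\epsilon(2i\mathbf b\cdot\nabla_0\phi+b^2\phi),\\
\partial_s\mathbf b&=\epsilon\nabla(\nabla\cdot\mathbf b)-w^{-1}\mathcal L\mathbf b+w^{-1}g^2\,\mathrm{Im}(\bar\phi\nabla_a\phi).
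\end{aligned}
$$

The linear propagator for $\mathbf b$ acts as a heat or Poisson semigroup on each of the longitudinal and transverse parts. These semigroups are contractions on $L^4$, and the two projections are bounded on $L^4$. The propagator is therefore bounded uniformly in $\kappa$ and $\epsilon$.

The propagator of $\epsilon\nabla_0^2$ satisfies the standard parabolic estimates. Over a time $y$ with $\epsilon y\le1$, it is bounded on $W^{1,4}$, and it maps $L^2$ to $W^{1,4}$ with norm at most $C(\epsilon y)^{-7/8}$.

Let $X(s)$ be the running maximum of $1+\|\phi\|_{1,4}+\|\mathbf b\|_4$. By step (i) and Eqs. (19) and (20),

$$
\|N\phi\|_{1,4}\le Cg^2X,\qquad \|\bar\phi\nabla_a\phi\|_4\le CX .
$$

Hölder's inequality gives $\|2i\mathbf b\cdot\nabla_0\phi+b^2\phi\|_2\le C\|\mathbf b\|_4X$. Duhamel's formula and Eq. (19) now yield

$$
\begin{aligned}
\|\mathbf b\|_4&\le C\int^sg^2X\le Cg^2X,\\
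\|\phi-G\|_{1,4}&\le C\int^sg^2X+C\epsilon^{1/8}g^2X^2 .
\end{aligned} \tag{22}
$$

Since $g\le C$ for $s\le J$,

$$
X\le C+C\int^sg^2X+C\epsilon^{1/8}X^2.
$$

As long as $C\epsilon^{1/8}X\le\frac12$, Gronwall's inequality bounds $X$ by a constant independent of $\epsilon$. For small $\epsilon$, continuity extends this bound up to $s=J$.

Equation (22) and Morrey's inequality then give $\sup|\phi-G|\le Cg^2$. In particular, at $s_1=-\sqrt L$, the field $\phi$ converges uniformly to $G_*$ as $L\to\infty$.

**(iii) No new zeros.** Put $E(s)=\exp(2C_0^2\int_{s_1}^sg^2)$, so that $E\le C$. By Eq. (21),

$$
(\partial_s-\epsilon\nabla^2)(E\rho)\ge-C\epsilon|\nabla_a\phi|^2 .
$$

By step (ii), $|\nabla_a\phi|^2$ is bounded in $L^2$. Over a time $y$, the heat kernel maps $L^2$ to $L^\infty$ with norm at most $C(\epsilon y)^{-3/4}$. Hence

$$
E\rho(s)\ge e^{\epsilon(s-s_1)\nabla^2}\rho(s_1)-C[\epsilon(s-s_1)]^{1/4}=|G_*|^2-o(1),
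$$

uniformly for $s_1\le s\le J$, because $\epsilon(s-s_1)\to0$.

For large $L$, therefore, $\psi$ never vanishes where $|G_*|\ge\delta$. Its winding around any loop in that set is constant in time. At $s_1$ it equals the winding of $G_*$, by step (ii). ∎

### C. Response to the thermal field

For given $\mathbf a_0$, the field $G_*$ is a circular complex Gaussian. Write

$$
\nabla G_*=\frac{\langle\bar G_*\nabla G_*\rangle}{\langle|G_*|^2\rangle}\,G_*+\boldsymbol\chi ,
$$

where $\boldsymbol\chi$ is centred and independent of $G_*$ at the same point. Averaging the winding number $(2\pi)^{-1}\oint\mathrm{Im}(\nabla G_*/G_*)\cdot d\mathbf l$ gives

$$
\bar\omega=\frac1{2\pi}\,\mathrm{curl}\,\frac{\mathrm{Im}\langle\bar G_*\nabla G_*\rangle}{\langle|G_*|^2\rangle}.
$$

Take $\mathbf a_0=\mathbf a_k(\tau)e^{ik\cdot x}+\text{c.c.}$, with $k\cdot\mathbf a_k=0$. To first order, Eq. (14) gains the term $-2i\mathbf a_0\cdot\nabla G$. An initial plane wave of wavevector $p$ then acquires a component at $p+k$, whose amplitude at $\tau=1$ is

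$$
\int_0^1d\tau\,2(p\cdot\mathbf a_k)\,e^{-p^2\tau-(p+k)^2(1-\tau)}.
$$

The scatterings by $k$ and $-k$ contribute equally, as the substitution $p\to-p$ shows. The $e^{ik\cdot x}$ component of the numerator is therefore

$$
\int_p\int_0^1d\tau\,(2p+k)\,2(p\cdot\mathbf a_k)\,e^{-p^2(1+\tau)-(p+k)^2(1-\tau)} .
$$

The numerator vanishes at zeroth order, so the denominator is needed only at zeroth order, where it equals $\int_pe^{-2p^2}$.

The exponent above equals $-2[p+k(1-\tau)/2]^2-k^2(1-\tau^2)/2$. Each transverse component of $p$ therefore has variance $1/4$, and the ratio is

$$
\int_0^1d\tau\,e^{-k^2(1-\tau^2)/2}\,\mathbf a_k(\tau).
$$

Taking the curl and restoring units gives Eq. (17).

## References

1. T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).
2. W. H. Zurek, Phys. Rep. **276**, 177 (1996).
3. M. Hindmarsh and A. Rajantie, Phys. Rev. Lett. **85**, 4660 (2000).
4. B. I. Halperin, T. C. Lubensky and S.-K. Ma, Phys. Rev. Lett. **32**, 292 (1974).
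5. J. Páramos, O. Bertolami, T. A. Girard and P. Valko, *Topological Defect Densities in Type-I Superconducting Phase Transitions*, preprint DF/IST-1.2002 (2002).
6. F. Suzuki and W. H. Zurek, Phys. Rev. Lett. **132**, 241601 (2024).
7. A. Rottman, L. Logarić, F. Suzuki and A. del Campo, arXiv:2611.02022.
8. R. Folk, D. V. Shopova and D. I. Uzunov, arXiv:cond-mat/0102068; see also arXiv:cond-mat/0305586 and cond-mat/0402053.
9. F. Intravaia and C. Henkel, Phys. Rev. Lett. **103**, 130405 (2009).
10. F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
11. G. D. Moore, JHEP **03** (2000) 006.
12. N. B. Kopnin, *Theory of Nonequilibrium Superconductivity* (Oxford, 2001).
13. E. Moro and G. Lythe, Phys. Rev. E **59**, R1303 (1999).
14. J. Pearl, Appl. Phys. Lett. **5**, 65 (1964). For the role of stray fields in flux trapping, see T. W. B. Kibble and A. Rajantie, arXiv:cond-mat/0306633.
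15. M. Hairer, K. Lê and T. Rosati, *The Allen-Cahn equation with generic initial datum*, Probab. Theory Relat. Fields **186**, 957 (2023).
16. B. I. Halperin, in *Physics of Defects*, Les Houches XXXV (North-Holland, 1981); M. V. Berry and M. R. Dennis, Proc. R. Soc. A **456**, 2059 (2000).
17. G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), §15.51.
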